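\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Loss}{\mathcal{L}_n}
\newcommand{\betastar}{\beta^*}
\newcommand{\betatil}{\widetilde{\beta}}
\newcommand{\inprod}[2]{\langle #1,\, #2\rangle}

\title{Stationary Points of Nonconvex Regularized $M$-estimators:\\
A Short Coordinatewise Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Loh and Wainwright that, under
restricted strong convexity, every stationary point of a regularized
$M$-estimator is close to the sparse target vector, even when the loss
and the penalty are nonconvex. The argument averages two lower bounds
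on the slope of the penalty and sums over coordinates. It needs no
subadditivity, no sorting of coordinates, and no cone condition. We
recover the $\ell_1$-, $\ell_2$-, and prediction error bounds with
equal or smaller constants, and the requirement linking the curvature
$\alpha_1$ of the loss to the nonconvexity $\mu$ of the penalty weakens
from $\alpha_1>3\mu/4$ to $\alpha_1>\mu/2$. The same proof covers the
capped-$\ell_1$ penalty. A small refinement and an example show that
$\alpha_1>5\mu/16$ is the exact range in which an $\ell_2$-bound of
this type holds.
\end{abstract}

\section{Introduction}

Penalties such as SCAD \citep{FanLi01} and MCP \citep{Zha10} reduce the
bias of the Lasso, but they lead to nonconvex programs, for which an
algorithm can usually be trusted only to find a stationary point.
\citet{LohWai15} showed that a stationary point is good enough. If the
loss obeys a restricted strong convexity (RSC) condition whose
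curvature $\alpha_1$ exceeds three quarters of the weak convexity
parameter $\mu$ of the penalty, then \emph{all} stationary points
satisfy error bounds of the same order as the Lasso. Our aim is to
give a simpler proof of this result.

The original proof works with the \emph{values} of the penalty. Weak
convexity converts the first-order condition into a difference of
penalty values. One lemma bounds the $\ell_1$-error by the penalty of
the error vector, and subadditivity \citep{CheGu14} splits that
penalty in two. Another lemma sorts the coordinates of the error and,
after a sign condition has been checked, converts the values back to
$\ell_1$-norms. This yields a cone condition, and the bounds follow.
The shortest later argument known to us is that of
\citet[Theorem~3]{Tak26}. It dispenses with sorting, but still goes
from subgradients to values, from values to norms, and from norms to a
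cone. It also proves less: it treats concave penalties and points
already known to be near the target, and it requires $\alpha_1>\mu$,
since each of the two conversions costs $\mu/2$.

Our observation is that no conversion is needed. Write $\lambda L$ for
the slope of the penalty at $0^+$. Its slope at $t>0$ is at least $0$
by monotonicity, and at least $\lambda L-\mu t$ by weak convexity, so
it is at least the average $(\lambda L-\mu t)/2$. Outside the support
of the target, the estimate and the error coincide, so this bound can
be inserted directly into the first-order condition. Half of the slope
is enough to dominate the noise, and it costs only half of $\mu$.
Summing over coordinates then gives the theorem.

Several ingredients come from earlier work. We keep two steps from
\citet{LohWai15}: testing the first-order condition at the target, and
using the side constraint to localize the error and control the RSC
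tolerance. The lower envelope $(\lambda L-\mu t)_+$ is the derivative
of the MCP, whose extremal role is due to \citet{Zha10}.
\citet{WanEtal14} and \citet{FenZha19} also argue with derivatives of
the penalty, the former along a regularization path and the latter for
least squares. They measure concavity by an inequality which, used as
it stands, charges the whole of $\mu$ to the curvature. Analyses of
multistage convex relaxation \citep{TZha10,FanEtal18} use the related
fact that the slope remains of order $\lambda$ at small coordinates,
and count the large coordinates separately. Finally, keeping the
$\ell_1$-error on the left side of the basic inequality is a standard
device for the Lasso \citep[Chapter~6]{BuhGee11}, which
\citet{ElsGee19} apply to stationary points with norm penalties. Our
contribution is the averaged slope bound, which gives the full theorem
in a few lines, together with the exact threshold to which it leads.

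Section~\ref{SecSetup} fixes the setting. Section~\ref{SecMain} states
the results and proves the two main theorems. That proof consists of
Section~\ref{SecProof} and one paragraph of calculus in
Appendix~\ref{AppSlope}, and it relies on no outside result. The
remaining appendices prove the extensions.

\medskip\noindent
\textbf{Notation:} The restriction of $v\in\real^p$ to an index set
$S$ is $v_S$, and $\|v\|_0$ counts the nonzero entries of $v$. We set
$x_+:=\max\{x,0\}$ and abbreviate $r:=\sqrt{(\log p)/n}$ throughout.

\section{Problem Formulation}
\label{SecSetup}

We adopt the setting of \citet{LohWai15}, which we now recall.

\subsection{Background}

Let $\Loss$ be a differentiable loss on $\real^p$, computed from $n$
observations, and consider the program
\begin{equation}
\label{EqnProgram}
\min_{g(\beta)\le R,\ \beta\in\Omega}\ \big\{\Loss(\beta)+\rho_\lambda(\beta)\big\},
\qquad \rho_\lambda(\beta):=\sum_{j=1}^p\rho_\lambda(\beta_j).
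\end{equation}
Here $\lambda,R>0$, the set $\Omega$ is convex, and $g$ is a convex
function with $g(\beta)\ge\|\beta\|_1$. In particular, feasible points
have $\ell_1$-norm at most $R$. The target is a vector $\betastar$ with
support $S$ and sparsity $k:=\|\betastar\|_0$. In applications it
minimizes the population risk, but this fact will not be used.

A feasible vector $\betatil$ is a \emph{stationary point} if, for some
(sub)gradient $z$ of $\rho_\lambda$ at $\betatil$,
\begin{equation}
\label{EqnFirstOrder}
\inprod{\nabla\Loss(\betatil)+z}{\beta-\betatil}\ge0
\qquad\text{for every feasible }\beta.
\end{equation}

\subsection{Nonconvex Regularizers}

\begin{assumption}
\label{AsRho}
For some constants $L,\mu>0$, the function $\rho_\lambda:\real\to\real$
has the following properties:
\begin{enumerate}
\item[(i)] it is even and vanishes at $0$;
\item[(ii)] it is nondecreasing on $[0,\infty)$;
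\item[(iii)] the ratio $\rho_\lambda(t)/t$ is nonincreasing on $(0,\infty)$;
\item[(iv)] it is differentiable away from $0$ and subdifferentiable at
$0$, and $\rho_\lambda'(t)\to\lambda L$ as $t\downarrow0$;
\item[(v)] the sum $\rho_\lambda(t)+\frac{\mu}{2}t^2$ is convex.
\end{enumerate}
\end{assumption}

Subgradients at $0$ are those of the convex function in (v). The two
standard examples have $L=1$. The MCP is given by
$\rho_\lambda'(t)=(\lambda-\mu t)_+$ for $t>0$. The SCAD penalty with
parameter $a>2$ is given by
$\rho_\lambda'(t)=\min\{\lambda,(a\lambda-t)_+/(a-1)\}$ for $t>0$, and
has $\mu=1/(a-1)$.

\subsection{Nonconvex Loss Functions and Restricted Strong Convexity}

The loss satisfies the \emph{RSC condition} with constants
$\alpha_1,\alpha_2>0$ and $\tau_1,\tau_2\ge0$ if
\begin{equation}
\label{EqnRSC}
\inprod{\nabla\Loss(\betastar+\Delta)-\nabla\Loss(\betastar)}{\Delta}\ \ge\
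\begin{cases}
\alpha_1\|\Delta\|_2^2-\tau_1r^2\|\Delta\|_1^2, & \text{when }\|\Delta\|_2\le1,\\[2pt]
\alpha_2\|\Delta\|_2-\tau_2r\|\Delta\|_1, & \text{when }\|\Delta\|_2\ge1.
\end{cases}
\end{equation}
Convexity of $\Loss$ is not assumed.

\section{Statistical Guarantees and Consequences}
\label{SecMain}

We first state the error bounds, then describe two extensions, and give
the proofs of the main theorems at the end of the section.

\subsection{Main Statistical Results}

\begin{theorem}
\label{ThmMain}
Let Assumption~\ref{AsRho} and the RSC condition~\eqref{EqnRSC} hold
with $\mu<2\alpha_1$, and let $\betastar$ be feasible. Assume that
\begin{equation}
\label{EqnTuning}
4\max\big\{\|\nabla\Loss(\betastar)\|_\infty,\ \alpha_2r\big\}
\le\lambda L\le\frac{\alpha_2}{6R},
\qquad
n\ge\frac{16R^2\max(\tau_1^2,\tau_2^2)}{\alpha_2^2}\log p.
\end{equation}
Then every stationary point $\betatil$ of the
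program~\eqref{EqnProgram} obeys
\begin{equation}
\label{EqnBounds}
\|\betatil-\betastar\|_2\le\frac{6\lambda L\sqrt k}{4\alpha_1-2\mu}
\qquad\text{and}\qquad
\|\betatil-\betastar\|_1\le\frac{18\lambda Lk}{4\alpha_1-2\mu}.
\end{equation}
\end{theorem}

Prediction error is measured by
\[
D:=\inprod{\nabla\Loss(\betatil)-\nabla\Loss(\betastar)}{\betatil-\betastar},
\]
which equals $\frac1n\|X(\betatil-\betastar)\|_2^2$ for least squares
with design matrix $X$.

\begin{theorem}
\label{ThmPred}
In the setting of Theorem~\ref{ThmMain},
\[
D\le\lambda^2L^2k\left(\frac{9}{4\alpha_1-2\mu}
+\frac{18\mu}{(4\alpha_1-2\mu)^2}\right).
\]
\end{theorem}

These statements contain Theorems~1 and~2 of \citet{LohWai15}. Those
theorems assume $\frac34\mu<\alpha_1$, with all other hypotheses the
same. Their bounds have the smaller quantity $4\alpha_1-3\mu$ in the
denominators, and the constants $6,24,9,27$ in place of $6,18,9,18$.

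\medskip\noindent
\textbf{Remark on $(\alpha_1,\mu)$:}
\citet{LohWai15} note that their argument can be adjusted to work when
$c\mu<\alpha_1$ for any fixed $c>\frac12$, and they discuss whether a
condition of this form is needed at all. For the class of penalties in
Assumption~\ref{AsRho} it is needed, and the best constant can be
identified.

\begin{proposition}
\label{PropSharp}
\begin{enumerate}
\item[(a)] If $\mu<2\alpha_1$ is replaced by $5\mu<16\alpha_1$ in
Theorem~\ref{ThmMain}, then every stationary point obeys
\[
\|\betatil-\betastar\|_2\le\frac{23\lambda L\sqrt k}{16\alpha_1-5\mu}.
\]
\item[(b)] Suppose $5\mu\ge16\alpha_1$. Whenever $n,k\ge1$,
$p\ge n+k$, and $n\ge30\log p$, there is an instance with the MCP and
$\lambda=4\alpha_1r$ that meets all hypotheses of
Theorem~\ref{ThmMain} other than $\mu<2\alpha_1$, and has a stationary
point with $\|\betatil-\betastar\|_2\ge\frac17$.
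\end{enumerate}
\end{proposition}

In part (b), the error stays bounded away from zero even as
$\lambda\sqrt k\to0$. The value $\frac5{16}$ is specific to the
numerical constants in~\eqref{EqnTuning}. The proof is in
Appendix~\ref{AppSharp}.

\subsection{SCAD and Capped-$\ell_1$ Penalties}

Our proof uses Assumption~\ref{AsRho} only through the following
lemma, which is proved in Appendix~\ref{AppSlope}.

\begin{lemma}
\label{LemSlope}
Under Assumption~\ref{AsRho}, any (sub)gradient $\zeta$ of
$\rho_\lambda$ at a point $t\in\real$ satisfies
\begin{equation}
\label{EqnSlope}
|\zeta|\le\lambda L
\qquad\text{and}\qquad
\zeta t\ge\max\big\{0,\ \lambda L|t|-\mu t^2\big\}.
\end{equation}
\end{lemma}

The inequalities~\eqref{EqnSlope} may hold with a value of $\mu$ below
the weak convexity parameter, and even for penalties that are not
weakly convex. This gives the next result, proved in
Appendix~\ref{AppCor}.

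\begin{corollary}
\label{CorExamples}
With Assumption~\ref{AsRho} omitted and $L=1$,
Theorems~\ref{ThmMain} and~\ref{ThmPred} hold
\begin{enumerate}
\item[(a)] for all stationary points under the SCAD penalty, with
$\mu=1/a$;
\item[(b)] for all local minima under the capped-$\ell_1$ penalty
$\rho_\lambda(t)=\min\{\lambda^2c/2,\ \lambda|t|\}$, where $c>0$, with
$\mu=2/c$.
\end{enumerate}
\end{corollary}

\citet[Appendix~F]{LohWai15} handle capped-$\ell_1$ through a second
set of assumptions and a separate theorem. Here it is a special case of
the same argument.

\subsection{Proof of Theorems~\ref{ThmMain} and~\ref{ThmPred}}
\label{SecProof}

\textbf{Proof of Theorem~\ref{ThmMain}:}
Put $\nu:=\betatil-\betastar$. We bound $D$ from above and from below.
Taking $\beta=\betastar$ in~\eqref{EqnFirstOrder} and using
$\|\nabla\Loss(\betastar)\|_\infty\le\lambda L/4$ gives
\begin{equation}
\label{EqnBasic}
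D\le\frac{\lambda L}{4}\|\nu\|_1-\sum_{j=1}^pz_j\nu_j .
\end{equation}
For $j\in S$, Lemma~\ref{LemSlope} gives
$z_j\nu_j\ge-\lambda L|\nu_j|$. For $j\notin S$ we have
$\nu_j=\betatil_j$, so averaging the two lower bounds
in~\eqref{EqnSlope} gives
$z_j\nu_j\ge\frac12(\lambda L|\nu_j|-\mu\nu_j^2)$. Summing over $j$,
and using $\|\nu_{S^c}\|_1=\|\nu\|_1-\|\nu_S\|_1$ and
$\|\nu_S\|_1\le\sqrt k\|\nu\|_2$, we get
\begin{equation}
\label{EqnUpper}
D\le\frac{3\lambda L\sqrt k}{2}\|\nu\|_2-\frac{\lambda L}{4}\|\nu\|_1
+\frac\mu2\|\nu\|_2^2 .
\end{equation}

Next, $\|\nu\|_1\le2R$ by feasibility, so the sample size condition
gives $\tau_ir\|\nu\|_1\le\alpha_2/2$ for $i=1,2$. If $\|\nu\|_2\ge1$,
then~\eqref{EqnRSC} would give $D\ge\alpha_2/2$,
whereas~\eqref{EqnBasic} and $\|z\|_\infty\le\lambda L$ give
$D\le\frac54\lambda L\cdot2R\le\frac5{12}\alpha_2$. Hence the first
case of~\eqref{EqnRSC} applies, and since $\alpha_2r\le\lambda L/4$,
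\begin{equation}
\label{EqnLower}
D\ge\alpha_1\|\nu\|_2^2-\frac{\lambda L}{8}\|\nu\|_1 .
\end{equation}

Together, \eqref{EqnUpper} and~\eqref{EqnLower} say that
\[
\frac{\lambda L}{8}\|\nu\|_1\le
\|\nu\|_2\left(\frac{3\lambda L\sqrt k}{2}
-\Big(\alpha_1-\frac\mu2\Big)\|\nu\|_2\right).
\]
The left side is nonnegative, which gives the $\ell_2$-bound. The right
side is a concave quadratic in $\|\nu\|_2$ with maximum
$\frac94\lambda^2L^2k/(4\alpha_1-2\mu)$, which gives the
$\ell_1$-bound. \qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{ThmPred}:}
Drop the negative term in~\eqref{EqnUpper} and insert the
$\ell_2$-bound from~\eqref{EqnBounds}. \qed

\section{Discussion}

We have shown that the guarantees of \citet{LohWai15} for stationary
points follow from the scalar slope inequalities~\eqref{EqnSlope}. The
role of $\mu$ is to limit how far the slope of the penalty can have
fallen at a given distance from the origin. Weak convexity is one way
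to impose such a limit, and Proposition~\ref{PropSharp} shows that some
limit is necessary.

Since our hypotheses are no stronger than the original ones, the
theorems can be used wherever the original ones are, including
corrected linear regression, generalized linear models, and the
graphical Lasso. We have not revisited the probabilistic verification
of the RSC condition in those models, or the separate convergence
theorem for composite gradient descent. It would be interesting to know
whether the latter also admits a short coordinatewise proof.

\appendix

\section{Properties of Regularizers}

\subsection{Proof of Lemma~\ref{LemSlope}}
\label{AppSlope}

The function $\rho_\lambda$ is continuous by (v), so (i), (iv), and the
mean value theorem give $\rho_\lambda(s)/s\to\lambda L$ as
$s\downarrow0$. Its one-sided derivatives at $0$ are therefore
$\pm\lambda L$, which settles the case $t=0$. By symmetry, it remains
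to take $t>0$. By (iii), the derivative of $\rho_\lambda(t)/t$ is
nonpositive, so $\rho_\lambda'(t)\le\rho_\lambda(t)/t\le\lambda L$. By
(ii), $\rho_\lambda'(t)\ge0$. By (v), $\rho_\lambda'(t)+\mu t$ is
nondecreasing, so it is at least its limit $\lambda L$ at $0^+$.
Multiplying the last two bounds by $t$ completes the proof. \qed

\subsection{Proof of Corollary~\ref{CorExamples}}
\label{AppCor}

Section~\ref{SecProof} uses only two facts about $z$: that each pair
$(\zeta,t)=(z_j,\betatil_j)$ satisfies~\eqref{EqnSlope}, and
that~\eqref{EqnFirstOrder} holds at $\beta=\betastar$.

\textbf{(a):} For $t>0$, the SCAD derivative lies between
$(a\lambda-t)_+/a=(\lambda-t/a)_+$ and $\lambda$, and subgradients at
$0$ lie in $[-\lambda,\lambda]$. Thus~\eqref{EqnSlope} holds with
$\mu=1/a$.

\textbf{(b):} Any one-sided derivative $\zeta$ of the capped-$\ell_1$
penalty at $t$ has $|\zeta|\le\lambda$ and $\zeta t\ge0$. If
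$|t|<\lambda c/2$, then $\zeta t=\lambda|t|$, and otherwise
$\lambda|t|-2t^2/c\le0$. Thus~\eqref{EqnSlope} holds with $\mu=2/c$.
Now let $\betatil$ be a local minimum, and let $z_j$ be the one-sided
derivative at $\betatil_j$ on the side facing $\betastar_j$ (either
side if the two are equal). The directional derivative of the objective
at $\betatil$ toward $\betastar$ equals
$\inprod{\nabla\Loss(\betatil)+z}{\betastar-\betatil}$. It is
nonnegative because the feasible set is convex. \qed

\section{Proof of Proposition~\ref{PropSharp}}
\label{AppSharp}

\textbf{(a):} The proofs of~\eqref{EqnBasic} and of $\|\nu\|_2<1$ did
not use $\mu<2\alpha_1$. Let $u:=\|\nu_S\|_1$ and
$v:=\|\nu_{S^c}\|_1$. For $j\notin S$, replace the weight $\frac12$ by
$\frac5{16}$, so that
$z_j\nu_j\ge\frac5{16}(\lambda L|\nu_j|-\mu\nu_j^2)$.
Then~\eqref{EqnBasic} gives
\[
D\le\frac{5\lambda L}{4}\,u-\frac{\lambda L}{16}\,v+\frac{5\mu}{16}\|\nu\|_2^2 .
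\]
Since $u+v\le2R$ and $v=\|\betatil_{S^c}\|_1\le R$, we have
$\|\nu\|_1^2=(u+v)u+vu+v^2\le R(3u+v)$. Also,
$\tau_1r^2R\le\alpha_2r/4\le\lambda L/16$ by~\eqref{EqnTuning}. The
first case of~\eqref{EqnRSC} therefore gives
\[
D\ge\alpha_1\|\nu\|_2^2-\frac{\lambda L}{16}(3u+v).
\]
The terms in $v$ cancel when the two bounds are compared, leaving
$(16\alpha_1-5\mu)\|\nu\|_2^2\le23\lambda Lu\le23\lambda L\sqrt k\|\nu\|_2$.

\medskip
\textbf{(b):} Write $\alpha:=\alpha_1$, take $\Omega=\real^p$,
$g=\|\cdot\|_1$, and the MCP with parameter $\mu$, and set
\[
m:=\Big\lfloor\frac1{30r^2}\Big\rfloor,\qquad
\lambda:=4\alpha r,\qquad
R:=\frac{5mr}{4},\qquad
\alpha_2:=\alpha,\qquad
\tau_1=\tau_2=\tau:=\frac{\alpha}{4Rr}.
\]
The conditions on $(n,p)$ give $1\le m\le n$ and
$\frac1{60}\le mr^2\le\frac1{30}$, so $Rr\le\frac1{24}$. Choose a
vector $\betastar$ with $\|\betastar\|_1\le r$ that has exactly $k$
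nonzero entries, none among the first $m$. It is feasible because
$r\le R$. Let $\chi(s):=\max\{-R,\min\{s,R\}\}$, let $h$ be an
antiderivative of $\frac\lambda4+\tau r^2\chi$, and define
\[
\Loss(\beta):=\frac\alpha2\|\beta-\betastar\|_2^2-h(\beta_1+\dots+\beta_m).
\]
(Multiplying $h$ by a uniform random sign makes $\betastar$ the unique
minimizer of the expected loss, and produces this loss with probability
$\frac12$.)

We check the hypotheses. First,
$\|\nabla\Loss(\betastar)\|_\infty=\lambda/4=\alpha_2r$. Next,
$\lambda\le\alpha_2/(6R)$ because $Rr\le\frac1{24}$, and the sample
size condition holds with equality. With $s:=\Delta_1+\dots+\Delta_m$,
the left side of~\eqref{EqnRSC} equals
$\alpha\|\Delta\|_2^2-\tau r^2s\chi(s)$. Both cases of~\eqref{EqnRSC}
now follow from $s\chi(s)\le\min\{\|\Delta\|_1^2,\ R\|\Delta\|_1\}$ and
$Rr\le1$.

Let $\betatil_j:=5r/4$ for $j\le m$ and $\betatil_j:=0$ otherwise, so
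that $\|\betatil\|_1=R$. For $j\le m$,
\[
\nabla_j\Loss(\betatil)=\frac{5\alpha r}{4}-\alpha r-\frac{\alpha r}{4}=0,
\qquad
\rho_\lambda'(\betatil_j)=\Big(4\alpha r-\frac{5\mu r}{4}\Big)_+=0,
\]
where the last equality uses $5\mu\ge16\alpha$. For $j>m$, we have
$|\nabla_j\Loss(\betatil)|=\alpha|\betastar_j|\le\lambda$, so a
subgradient of $\rho_\lambda$ at $0$ cancels this entry. Hence
$\betatil$ is stationary, and
$\|\betatil-\betastar\|_2\ge\frac54r\sqrt m\ge\frac{5}{4\sqrt{60}}>\frac17$.
\qed

\end{document}
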